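\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\ha}{\widehat{\alpha}}
\newcommand{\vv}{\vec{v}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}

\title{A short proof of the linear time bound for hierarchical self-assembly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the time complexity of the hierarchical abstract Tile Assembly Model, in which two assemblies of any size may bind to each other.
Chen and Doty (\emph{Parallelism and Time in Hierarchical Self-Assembly}, SICOMP 2017) showed that a \emph{partial order system} needs expected time $\Omega(D)$ to build a shape of diameter $D$.
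Their proof depends on a separate paper, which uses a theorem on systems of plane curves to show that an assembly consistently overlapping its own translate causes unbounded growth.
We give a short, self-contained proof of the time bound, with the constant improved from $D/8$ to $D/2$.
We obtain the overlap theorem by splitting a smallest counterexample into two halves and cutting from them a block that repeats forever.
We then obtain the time bound from a single greedily chosen chain of positions, which also closes a gap in the original argument.
\end{abstract}

\section{Introduction}

Tile self-assembly describes how molecules, guided only by the glues on their sides, organize themselves into large structures.
In Winfree's abstract Tile Assembly Model (aTAM)~\cite{Winfree}, a seed grows by one tile at a time.
Adleman, Cheng, Goel, and Huang~\cite{ACGH} defined a running time for this model and showed that a deterministic system needs time linear in the diameter of what it builds.
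In the \emph{hierarchical} aTAM, large pieces form side by side and then join, so one step can double the size of an assembly.
The authors of~\cite{ACGH} asked whether this makes assembly faster.

Chen and Doty~\cite{CD} gave a definition of hierarchical assembly time based on chemical kinetics.
Their main theorem is that the linear lower bound persists for \emph{partial order systems}, those in which every bond of the final assembly has one end that never arrives later than the other.
They also showed that the bound fails for hierarchical systems in general.
The idea behind their theorem is that a piece with $K$ tiles advances the growth by at most $K$, but has concentration at most $1/K$.

Two obstacles separate this idea from a proof.
First, one piece might be able to fill the same vacancy in many overlapping positions, which would multiply its rate.
This is excluded by the pattern overlap theorem of Chen, Doty, Ma\v{n}uch, Rafiey, and Stacho~\cite{CDMRS}.
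That theorem is derived from a theorem about shapes, which is derived from a theorem about cyclic systems of $k$ curves, and it also uses a theorem of Doty~\cite{Doty} on unions of assemblies, proved by surgery on assembly trees.
Second, one must find a sequence of vacancies that have to be filled in order and that account for the whole distance to be covered.
In~\cite{CD} this is a weighted path in a graph of equivalence classes of positions.
To our knowledge these three papers together form the simplest existing proof.

We give a shorter way past each obstacle, and we use no result of these papers without proving it.

Section~\ref{sec-repetitious} proves the pattern overlap theorem.
The new step is to consider a \emph{smallest} assembly that consistently overlaps its translate.
The two halves from which it forms do not overlap their own translates, so there are only two shapes to keep track of, and a periodic structure can be written down at once.
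The induction on $k$ curves and the theorem about shapes are not needed.

Section~\ref{sec-bound} proves the time bound, Theorem~\ref{thm-main}.
The new step is to observe that a tile to which a piece binds must precede \emph{every} tile of that piece.
It is then enough to walk back from a distant position, always moving to the predecessor farthest from the starting tile.
No equivalence classes or weights are involved.
This also replaces a step of~\cite{CD} that fails as written (Remark~\ref{rem-gap}).

The plan of bounding the speed along a chain by conservation of mass is that of~\cite{CD}.
The three auxiliary lemmas of Section~\ref{sec-repetitious} are also essentially known, and each is credited where it appears.
Sections~\ref{sec-model} and~\ref{sec-time} contain only definitions, all equivalent to those of~\cite{CD}.

\section{Description of the hierarchical tile assembly model}
\label{sec-model}

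A \emph{hierarchical tile assembly system} (TAS) $\calT=(T,\tau)$ consists of a finite set $T$ of \emph{tile types} and a \emph{temperature} $\tau\in\Z^+$.
Each of the four sides of a tile type carries a \emph{glue}, which has a label and a nonnegative integer strength.
An \emph{assembly} places tiles on a finite, nonempty, connected set of positions in the grid $\Z^2$.
We write $x\in\alpha$ if $\alpha$ has a tile at $x$, write $|\alpha|$ for its number of tiles, and write $\alpha+\vv$ for its translate by $\vv$.
Two assemblies \emph{meet} if they share a position and \emph{miss} each other otherwise.
They are \emph{consistent} if they have the same tile type at each shared position, and in that case their union is well defined.
We write $\alpha\sqsubseteq\beta$ if $\alpha$ is a restriction of $\beta$, and $\beta\setminus\alpha$ for the restriction of $\beta$ to the positions outside $\alpha$.

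Adjacent tiles are \emph{bound} if their facing glues are equal and of positive strength.
Two assemblies \emph{attach} if they miss each other and the bonds between them have total strength at least $\tau$.
The \emph{producible} assemblies are the single tiles and, recursively, the unions of two producible assemblies that attach.\footnote{By induction, every cut of a producible assembly has strength at least $\tau$, so this agrees with the usual definition in terms of $\tau$-stability.}
Let $\calA[\calT]$ be the set of producible assemblies, taken up to translation.

The system is \emph{directed}, with \emph{terminal assembly} $\ha$, if every producible assembly can grow by attachments into a translate of $\ha$.\footnote{This is the sense in which ``unique terminal assembly'' is used in~\cite{CD,CDMRS,Doty}. In particular it excludes unbounded growth.}
In a directed system, producible assemblies have at most $|\ha|$ tiles, so $\calA[\calT]$ is finite.

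\section{Time complexity of hierarchical systems}
\label{sec-time}

Let $\calT$ be directed, and let $s$ be a tile type that occurs exactly once in $\ha$.
Translate $\ha$ so that this occurrence is at the origin.
Informally, we mix all the tiles, follow one copy of $s$, and wait until it belongs to a complete copy of $\ha$.

A \emph{concentrations function} is a map $C:T\to[0,1]$ with $\sum_{r\in T}C(r)\le1$.
Each $\beta\in\calA[\calT]$ has a concentration $[\beta](t)\ge0$ at time $t\ge 0$.
At time $0$ this is $C(r)$ for a single tile $r$, and $0$ for larger assemblies.
Concentrations evolve by mass action.
Each way of attaching $\beta$ and $\beta'$ to form $\gamma$ is a reaction $\beta+\beta'\to\gamma$, which consumes its reactants and creates its product at rate $[\beta](t)\,[\beta'](t)$, or half this rate if $\beta=\beta'$.

A \emph{state} is a producible assembly with $s$ at the origin.
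A state grows into a translate of $\ha$, and since $s$ occurs only once, that translate is $\ha$ itself.
Thus
\begin{center}
\emph{the states are exactly the producible $\alpha\sqsubseteq\ha$ that contain the origin.}
\end{center}
The chosen copy of $s$ follows a continuous-time Markov process $\bX(t)$ on the states, starting from the single tile $s$.
For each producible $\beta$, in each position in which it attaches to the state $\alpha$, there is a transition from $\alpha$ to $\alpha\cup\beta$ with rate $[\beta](t)$.
Let $\bT$ be the time at which the process reaches $\ha$.
The \emph{time complexity} of $\calT$ with respect to $s$ is $\mathsf{T}(\calT,s)=\inf_C\E[\bT]$.

\section{Lower bound for partial order systems}

\subsection{Definition of partial order systems}

For positions $x,y\in\ha$, write $x\preceq y$ if every state containing $y$ also contains $x$.\footnote{In~\cite{CD} the quantifier ranges over the assemblies on the path from the leaf $s$ to the root, in all assembly trees of $\ha$. These are exactly the states, since each state is producible and can grow into $\ha$.}
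Write $x\prec y$ if $x\preceq y$ and $y\not\preceq x$.
The relation $\prec$ is a strict partial order.
The origin is below every other position, because it lies in every state and forms a state by itself.
We call $\calT$ a \emph{partial order system with respect to $s$} if $x\preceq y$ or $y\preceq x$ whenever the tiles of $\ha$ at $x$ and $y$ are bound.

\subsection{Repetitious assemblies}
\label{sec-repetitious}

An assembly $\beta$ is \emph{repetitious} if, for some $\vv\ne\vec0$, it meets $\beta+\vv$ and is consistent with it.
In this section $\calT$ is any hierarchical TAS, and we show that a producible repetitious assembly causes unbounded growth.

The first lemma is the union theorem of Doty~\cite{Doty}, in the componentwise form used in~\cite{CDMRS}.
We prove it by a direct induction.

\begin{lemma}[\textbf{Union Lemma}]\label{lem-union}
Let $\alpha$ and $\beta$ be consistent producible assemblies that meet, and let $W$ be a union of connected components of $\beta\setminus\alpha$.
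Then $\alpha\cup W$ is producible.
In particular, $\alpha\cup\beta$ is producible.
\end{lemma}

\begin{proof}
We use induction on $|\beta|$.
If $|\beta|=1$, then $W$ is empty.
Otherwise $\beta$ forms by attaching two producible assemblies $\beta'$ and $\beta''$, named so that $\beta'$ meets $\alpha$.
Since $W\cap\beta'$ is a union of components of $\beta'\setminus\alpha$, the assembly $\alpha'=\alpha\cup(W\cap\beta')$ is producible by induction.
Likewise $W\cap\beta''$ is a union of components of $\beta''\setminus\alpha=\beta''\setminus\alpha'$.
So if $\beta''$ meets $\alpha$, we finish by applying the induction hypothesis to $\alpha'$ and $\beta''$.

If $\beta''$ misses $\alpha$, then it lies in a single component of $\beta\setminus\alpha$.
If that component is not in $W$, then $\alpha\cup W=\alpha'$.
If it is in $W$, then every tile of $\beta'$ adjacent to $\beta''$ lies in $\alpha$ or in $W$, hence in $\alpha'$.
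Therefore $\beta''$ attaches to $\alpha'$, and the result is $\alpha\cup W$.
\end{proof}

Fix $\vv\neq\vec0$.
A \emph{shape} is a finite, nonempty, connected subset of $\Z^2$.
Call a set $X\subseteq\Z^2$ \emph{free} if it misses $X+\vv$.
Directly from this definition,
\begin{equation}\label{eq-free}
\text{if $X$ and $Y$ are free and $Y$ misses $X+\vv$ and $X-\vv$, then $X\cup Y$ is free.}
\end{equation}
The next lemma is the universal chord theorem of L\'evy and Hopf, with the classical proof~\cite{Hopf}.
It appears in the self-assembly literature in~\cite{OneTile,CDMRS}.

\begin{lemma}\label{lem-chord}
If $X$ is a free shape, then the translates $X+k\vv$, $k\in\Z$, are pairwise disjoint.
\end{lemma}

\begin{proof}
We show by induction on $k\ge1$ that $X$ misses $X+k\vv$; the case $k=1$ is the hypothesis.
Draw each shape by joining its adjacent points with unit segments, so that disjoint shapes have disjoint drawings.
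Turn the plane so that $\vv$ points to the right.
Take a simple path in $X$ from a lowest point to a highest point, and extend it by a downward ray and an upward ray.
The resulting polygonal curve $\Gamma$ divides the plane into a left side and a right side.

Suppose $X$ misses $X+k\vv$.
Then $X-\vv$ and $X+k\vv$ both avoid $\Gamma$, since they miss $X$ and reach neither higher nor lower than $X$.
The first has a point farther left than all of $\Gamma$, and the second has a point farther right than all of $\Gamma$.
Being connected, they lie on opposite sides of $\Gamma$.
Hence they are disjoint, which means that $X$ misses $X+(k+1)\vv$.
\end{proof}

The last lemma is the simplest two-curve case of the curve theorem of~\cite{CDMRS}, and the device of stopping at a first intersection is taken from there.\footnote{It can also be viewed as a special case of Franks's lemma on chains of free disks~\cite{Franks}. The word ``free'' comes from that subject.}

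\begin{lemma}\label{lem-two}
If $A$ and $B$ are disjoint free shapes and $B$ meets $A+\vv$, then $B$ misses $A-\vv$.
\end{lemma}

\begin{proof}
Otherwise, let $P$ be a shortest path in $B$ from $A+\vv$ to $\bigcup_{k\ge1}(A-k\vv)$, and say that it ends in $A'=A-k\vv$.
The path misses $A$, because $B$ does.
By minimality and Lemma~\ref{lem-chord}, it also misses $A-j\vv$ for every $j\ge1$ other than $k$.
So $P$ misses $A'+\vv$ and $A'-\vv$, and $A'\cup P$ is a free shape by~\eqref{eq-free}.
But the first point of $P$ lies in $A'+(k+1)\vv$, contradicting Lemma~\ref{lem-chord} for $A'\cup P$.
\end{proof}

We can now prove the theorem of~\cite{CDMRS}.
Intuitively, if a half $B$ binds to the other half $A$ and also overlaps $A+\vv$, then $A+\vv$ can grow just enough of $B$ to bind to $A$ itself.

\begin{theorem}\label{thm-overlap}
If $\calT$ has a producible repetitious assembly, then it has producible assemblies of unbounded size.
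\end{theorem}

\begin{proof}
Let $\beta$ be a smallest producible repetitious assembly, with vector $\vv$.
A single tile is not repetitious, so $\beta$ forms by attaching two producible assemblies $A$ and $B$.
Each of them is consistent with its translate by $\vv$, so by minimality both are free.
Since $\beta$ is not free, we may name them so that $B$ meets $A+\vv$.
By Lemma~\ref{lem-two}, $B$ misses $A-\vv$.

Let $W$ be the union of those components of $B\setminus(A+\vv)$ that are adjacent to $A$, and let
\[
\gamma=(A+\vv)\cup W .
\]
Since $A+\vv\sqsubseteq\beta+\vv$ and $B\sqsubseteq\beta$ are consistent, $\gamma$ is producible by Lemma~\ref{lem-union}.

The set $A\cup W$ is connected, and it is free by~\eqref{eq-free}.
By Lemma~\ref{lem-chord}, and since $W$ misses $A$, all the sets $A+i\vv$ and $W+j\vv$ with $i,j\in\Z$ are pairwise disjoint.
Hence the translates $\gamma+k\vv$ are pairwise disjoint.

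Every tile of $B$ adjacent to $A$ lies in $A+\vv$ or in $W$, so it is a tile of $\gamma$.
Also $A\sqsubseteq\gamma-\vv$.
Thus every bond between $A$ and $B$ is a bond between $\gamma-\vv$ and $\gamma$, and these bonds have total strength at least $\tau$.
So $\gamma,\ \gamma+\vv,\ \gamma+2\vv,\ldots$ can be attached one after another without end.
\end{proof}

\subsection{Linear time lower bound}
\label{sec-bound}

We return to a directed system.
Every reaction $\beta+\beta'\to\gamma$ has $|\gamma|=|\beta|+|\beta'|$, so it contributes $0$ to the derivative of the finite sum $\sum_\beta|\beta|\,[\beta](t)$.
This gives the conservation of mass used in~\cite{CD}: for all $t\ge0$,
\begin{equation}\label{eq-mass}
\sum_{\beta\in\calA[\calT]}|\beta|\,[\beta](t)=\sum_{r\in T}C(r)\le1 .
\end{equation}
The partial order hypothesis enters only through the following lemma.

\begin{lemma}[\textbf{Precedence Lemma}]\label{lem-prec}
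In a partial order system, suppose that a producible assembly $\beta$ attaches to a state $\alpha$, and that $x\in\alpha$ is bound to a tile of $\beta$.
Then $x\prec y$ for every $y\in\beta$.
\end{lemma}

\begin{proof}
Since $\alpha\cup\beta$ is a state, $\beta\sqsubseteq\ha$.
The state $\alpha$ contains $x$ and misses $\beta$, so $y\not\preceq x$ for every $y\in\beta$.
In particular, if $x'\in\beta$ is bound to $x$, then the partial order hypothesis gives $x\preceq x'$.

Now let $\alpha'$ be any state containing a given $y\in\beta$.
Then $\alpha'$ and $\beta$ meet and are consistent, so $\alpha'\cup\beta$ is a state by Lemma~\ref{lem-union}.
It contains $x'$, and therefore $x$.
As $x\notin\beta$, we have $x\in\alpha'$.
Hence $x\preceq y$.
\end{proof}

We now prove the main theorem of~\cite{CD}.
Write $\|x\|$ for the $L_1$ norm of $x$.

\begin{theorem}\label{thm-main}
Let $\calT$ be a hierarchical partial order system with respect to $s$, whose terminal assembly $\ha$ has $L_1$ diameter $D$.
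Then $\mathsf{T}(\calT,s)\ge D/2$.
\end{theorem}

\begin{proof}
Fix a concentrations function, and choose $z\in\ha$ with $\|z\|\ge D/2$.
Starting from $z$, repeatedly move from the current position $y$ to a position $x\prec y$ of largest norm, until the origin is reached.
This gives a chain
\[
\vec0=x_0\prec x_1\prec\dots\prec x_n=z
\qquad\text{such that}\qquad
x\prec x_{j+1}\implies\|x\|\le\|x_j\| .
\]
The points of the chain that lie in a state $\alpha$ form an initial segment $x_0,\ldots,x_j$.
Define the \emph{progress} of $\alpha$ to be $\varphi(\alpha)=\|x_j\|$.

We claim that progress has expected speed at most $1$.
That is, for every state $\alpha$ and time $t$,
\begin{equation}\label{eq-drift}
\sum_{\beta\text{ attaching to }\alpha}[\beta](t)\,\bigl(\varphi(\alpha\cup\beta)-\varphi(\alpha)\bigr)\le1 ,
\end{equation}
where different translates are separate terms.
Let $x_j$ be the last point of the chain in $\alpha$.
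A term can be nonzero only if $j<n$ and $x_{j+1}\in\beta$.
For such a $\beta$, let $x\in\alpha$ be bound to a tile of $\beta$.
By Lemma~\ref{lem-prec}, $x\prec x_{j+1}$, so $\|x\|\le\|x_j\|$.
Since $\beta$ is connected and adjacent to $x$, all its points have norm at most $\|x_j\|+|\beta|$.
The term is therefore at most $|\beta|\,[\beta](t)$.

No two nonzero terms come from translates of the same assembly.
Indeed, both translates would be subassemblies of $\ha$ containing $x_{j+1}$, so the assembly would be repetitious, which Theorem~\ref{thm-overlap} forbids in a directed system.
Hence~\eqref{eq-drift} follows from~\eqref{eq-mass}.

The process $\bX(t)$ has finitely many states and no transitions out of $\ha$.
Its forward equation and~\eqref{eq-drift} give $\frac{d}{dt}\E[\varphi(\bX(t))]\le\Pr[\bT>t]$.
Since $\varphi(\bX(0))=0$,
\[
\|z\|\cdot\Pr[\bT\le t]\ \le\ \E[\varphi(\bX(t))]\ \le\ \int_0^t\Pr[\bT>u]\,du\ \le\ \E[\bT].
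\]
If $\E[\bT]$ is finite, then $\Pr[\bT\le t]\to1$ as $t\to\infty$, so $\E[\bT]\ge\|z\|\ge D/2$.
\end{proof}

As in~\cite{CD}, inequality~\eqref{eq-mass} is all that the proof needs to know about how concentrations evolve.

\begin{remark}\label{rem-gap}
Consecutive points of our chain need not be adjacent, and this cannot be avoided.
The proof in~\cite{CD} takes a chain of $\preceq$-equivalence classes from the origin to a distant endpoint of a diameter, and asserts that the sizes of the classes sum to at least $D/2$.
The following system shows that this can fail.

Let $\tau=2$ and $L\ge3$, and fill $\{-1,0,1\}\times\{0,\ldots,L\}$ with distinct tile types, with $s$ at the origin.
Bind $s$ to its three neighbors with strength $1$.
Bind all other neighboring pairs within the top row or within a column with strength $2$.
Give each bond its own label, and use no other glues.
Without $s$, the bonds form a tree with three legs leaving $h=(0,L)$.
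A state is either $s$ alone, or consists of $s$, $h$, two whole legs, and an initial part of the third.
So this is a partial order system whose classes are single positions.
The distant endpoints of its diameters are $(\pm1,L)$, and only the origin and $h$ precede either of them.
Any chain to such a point has at most three elements, whereas $D=L+2$.
\end{remark}

\section{Open questions}

\begin{enumerate}
\item Chen and Doty~\cite{CD} ask whether the bound holds when $s$ occurs several times in $\ha$ and $\calT$ is a partial order system with respect to each occurrence.
Our proof does not settle this, since it needs each state to have a fixed position within $\ha$.

\item Planarity enters our argument only through Lemma~\ref{lem-chord}, which is false in $\Z^3$.
Does Theorem~\ref{thm-main} hold, perhaps with a smaller constant, for three-dimensional partial order systems?
\end{enumerate}

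\end{document}
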